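\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{dsfont}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fm}{f_{\mathrm{max}}}

\begin{document}
\title{Two-sided quantum control speed limits under drift and control field constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a speed limit for unitary gates in a closed $d$-level system with a drift and a control field of bounded or unbounded amplitude, and we prove a converse to it. A single semidefinite program, built from the two Hamiltonians and the largest field amplitude, defines a time $\Theta$. The time needed to implement all gates up to an error $\epsilon\leq1/8$ lies between $(1-4\epsilon)\Theta$ and $120\,d^{2}\log^{2}(d/\epsilon)\,\Theta$. The time needed to implement them exactly lies between $\Theta$ and $O(d^{4}\log^{2}d)\,\Theta$. No assumption on spectra, resonances or coupling strengths is made. Examples show that the exponent $2$ cannot be lowered and that the lower bound is attained within a constant factor in every dimension. Finally, we show that a speed limit which adds an amplitude-independent term to a term inversely proportional to the amplitude cannot be uniformly tight, already for three levels.
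\end{abstract}

\maketitle

\section{Introduction}
A controllable quantum system is useful only if its gates can be implemented before coherence is lost. The Lie algebra rank criterion decides whether all gates are reachable, and if they are, a finite time suffices for all of them \cite{JS}. The criterion gives no value for this time, and exact values are known only for special systems \cite{Khaneja}.

For a $d$-level system with Hamiltonian
\begin{equation}
\label{eq:H}
H(t)=H_{0}+f(t)H_{c},\qquad |f(t)|\leq\fm,
\end{equation}
Arenz, Russell, Burgarth and Rabitz \cite{ARBR} proved that the time $T(U_g)$ needed for a gate $U_{g}$ satisfies
\begin{equation}
\label{eq:old}
T(U_g)\geq\frac{C(U_{g},H_{c})}{\Vert H_{0}\Vert}+\frac{C(U_{g},H_{0})}{\fm\Vert H_{c}\Vert}.
\end{equation}
Here $\Vert\cdot\Vert$ is the Frobenius norm and $2C(U,H)^{2}=d-\sum_{j}|U_{jj}|$ in an eigenbasis of $H$. They found \eref{eq:old} accurate for a qubit model and loose in higher dimensions. They attributed this to the neglect of nested commutators and asked for bounds that take the dynamical Lie algebra into account.

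Several stronger lower bounds have appeared since. Lee \etal \cite{Lee} optimized over the stabilizer of the controls. Burgarth, Borggaard and Zimbor\'as \cite{BBZ} used the distance to the nearest uncontrollable system, together with the description of controllability by quadratic symmetries \cite{Zeier}. Wiedmann and Burgarth \cite{WB} made this approach gate dependent. Lujan, Wiedmann and Burgarth \cite{LWB} optimized it with a semidefinite program inside a non-convex search over symmetries. Other bounds come from the Baker--Campbell--Hausdorff formula \cite{Kato} and from convex relaxations of the dynamics \cite{Zhang,Naceur}. To our knowledge, none of these has been shown to stay within a factor of the true time that depends on $d$ alone.

Upper bounds are scarcer. Those of Agrachev and Chambrion \cite{AC} and their recent improvement by Chambrion \cite{Chambrion} are constructive. They require unbounded fields, a nondegenerate $H_{c}$, and a connected graph of non-resonant transitions.

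The aim of this article is to bound the control time from both sides by the same computable quantity, for every system of the form \eref{eq:H}. Let $T_{c}$ be the time within which every gate can be implemented, and $T_{\epsilon}$ the time within which every gate can be approximated to Frobenius error $\epsilon$. In \eref{eq:Theta} we define a time $\Theta$ by a semidefinite program with two matrix inequalities of size $d^{2}-1$. We prove that, for all $H_{0}$, $H_{c}$, $0<\fm\leq\infty$ and $0<\epsilon\leq1/8$,
\begin{eqnarray}
\label{eq:main}
(1-4\epsilon)\,\Theta\leq T_{\epsilon}\leq120\,d^{2}\log^{2}(d/\epsilon)\,\Theta,\\
\label{eq:exact}
\Theta\leq T_{c}\leq120\,d^{4}\log^{2}(32d^{11})\,\Theta,
\end{eqnarray}
with natural logarithms. Thus $\Theta$ detects every obstacle to fast control, at any commutator depth, up to a polynomial in $d$. We then show that the power $d^{2}$ in \eref{eq:main} is optimal, and we use \eref{eq:exact} to test the additive form of \eref{eq:old}.

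\section{Bounds on the minimum gate time}
We consider $\dot U(t)=-iH(t)U(t)$ with $U(0)=\mathds{1}$ on $\SU(d)$, where $d\geq2$ and the field is piecewise continuous. The Hamiltonians $H_{0}$ and $H_{c}$ are nonzero and traceless. A trace only produces a global phase and is tacitly subtracted in examples. We call $H_{0}+fH_{c}$ \emph{admissible} if $f$ is real and $|f|\leq\fm$. Let $T(U)\in[0,\infty]$ be the infimum of the durations of pulses that implement $U$, so that $T(UV)\leq T(U)+T(V)$. We set
\begin{equation}
T_{c}=\sup_{U}T(U),\qquad T_{\epsilon}=\sup_{U}\ \inf_{\Vert V-U\Vert\leq\epsilon}T(V).
\end{equation}

Let $\mathfrak h$ be the real space of Hermitian matrices with $\langle A,B\rangle=\tr(AB)$. Its traceless part $\mathfrak h_{0}$ has dimension $n=d^{2}-1$. Operator norms are written $\Vert\cdot\Vert_{\infty}$, and integrals over $\SU(d)$ refer to the normalized Haar measure. The maps
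\begin{equation}
\Ad_{U}(A)=UAU^{\dagger},\qquad L_{H}(A)=-i[H,A]
\end{equation}
are orthogonal and antisymmetric, respectively. We call a symmetric linear map $S$ on $\mathfrak h$ or $\mathfrak h_{0}$ a \emph{clock} if
\begin{equation}
\label{eq:clock}
[S,L_{H}]\leq\id\qquad\mbox{for all admissible }H.
\end{equation}
A clock on $\mathfrak h_{0}$ extends by zero to a clock on $\mathfrak h$. For finite $\fm$ it suffices to check \eref{eq:clock} at $H_{0}\pm\fm H_{c}$. For $\fm=\infty$ the condition reads $[S,L_{H_{c}}]=0$ and $[S,L_{H_{0}}]\leq\id$.

Along $A(t)=\Ad_{U(t)}A$, the derivative of $\langle A(t),SA(t)\rangle$ equals $\langle A(t),[S,L_{H(t)}]A(t)\rangle$, which is at most $\Vert A\Vert^{2}$. Integration gives the speed limit
\begin{equation}
\label{eq:theta}
T(U_{g})\geq\theta(U_{g})\equiv\sup_{S\ \mathrm{clock}}\lambda_{\max}\left(\Ad_{U_{g}}^{T}S\,\Ad_{U_{g}}-S\right).
\end{equation}
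This step is an instance of a familiar principle. A clock gives a quadratic subsolution of the Hamilton--Jacobi inequality \cite{Lasserre}. It is also analogous to an adversary matrix in query complexity \cite{Yolcu}, where a converse holds with the help of free operations on an auxiliary workspace. The main contribution here is a converse that uses the field $f$ alone.

Simple clocks connect \eref{eq:theta} with earlier bounds.

(i) For $P\in\mathfrak h$, take $S$ proportional to $A\mapsto\langle\mathds{1},A\rangle P+\langle P,A\rangle\mathds{1}$. This yields
\begin{equation}
\label{eq:linear}
\theta(U_{g})\geq\frac{\Vert[U_{g},P]\Vert}{\sup_{H}\Vert[H,P]\Vert},
\end{equation}
where $H$ runs over admissible Hamiltonians. The linear symmetry bound of \cite{WB} follows. Next, let $P$ be diagonal in an eigenbasis of $H_{c}$, with independent random signs as entries. The mean of $\Vert[H_{0},P]\Vert^{2}$ is at most $2\Vert H_{0}\Vert^{2}$. The mean of $\Vert[U_{g},P]\Vert^{2}$ is $2(d-\sum_{j}|(U_{g})_{jj}|^{2})\geq4C(U_{g},H_{c})^{2}$. Hence $\theta(U_{g})$ is at least $\sqrt2$ times the first term of \eref{eq:old}. An eigenbasis of $H_0$ gives the same for the second term, so \eref{eq:old} is recovered up to a factor $\sqrt2$.

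(ii) Taking $S$ proportional to $A\mapsto PA+AP$ gives $\theta(U_{g})\geq\lambda_{\max}(U_{g}^{\dagger}PU_{g}-P)/\sup_{H}\Vert[H,P]\Vert_{\infty}$. This is an Ehrenfest bound of the type used in \cite{Chambrion}.

(iii) Suppose that $H_{0}+\delta H$ and $H_{c}$ generate a proper subalgebra, and let $\Pi$ project onto the corresponding subspace of $\mathfrak h_{0}$. Then $\pm\Pi/(2\Vert\delta H\Vert_{\infty})$ are clocks. By Schur's lemma, every symmetric $S$ on $\mathfrak h_{0}$ satisfies
\begin{equation}
\label{eq:schur}
\int\Ad_{U}^{T}S\,\Ad_{U}\,dU=\bar S\,\id,\qquad\bar S\equiv\tr S/n.
\end{equation}
Averaging in \eref{eq:theta} therefore gives $\sup_{U}\theta(U)\geq1/(4\Vert\delta H\Vert_{\infty})$, which is the general bound of \cite{BBZ}.

\subsection{A lower bound for the time required by all gates}
Let $h$ be the larger and $g$ the smaller of $\Vert H_{0}\Vert$ and $\fm\Vert H_{c}\Vert$. Put $K=H_{0}/\Vert H_{0}\Vert$ if $h=\Vert H_{0}\Vert$, and $K=H_{c}/\Vert H_{c}\Vert$ otherwise. We define
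\begin{equation}
\label{eq:Theta}
\Theta=\sup\left\{\bar S-\langle K,SK\rangle\ :\ S\mbox{ is a clock on }\mathfrak h_{0}\right\}.
\end{equation}
The objective is linear in $S$, so this is a semidefinite program. From \eref{eq:theta} and \eref{eq:schur} we obtain $\Theta\leq\sup_{U}\theta(U)\leq T_{c}$, the lower bound in \eref{eq:exact}.

Every admissible $H$ has $\Vert[H,K]\Vert\leq2g$. The map $A\mapsto-\langle K,A\rangle K/(2g)$ is therefore a clock, and
\begin{equation}
\label{eq:floor}
\Theta\geq\frac{1-1/n}{2g}\geq\frac{1}{3g}\geq\frac1{3h}.
\end{equation}

To allow for an error, assume $T_\epsilon<\infty$. Let $S$ be a clock on $\mathfrak h_{0}$ and put $\omega=\lambda_{\max}(S)-\lambda_{\min}(S)$. After adding a multiple of $\id$ we have $\Vert S\Vert_{\infty}=\omega/2$. If $\Vert U-V\Vert\leq\epsilon$, then $\Vert\Ad_{U}-\Ad_{V}\Vert_{\infty}\leq2\epsilon$. So \eref{eq:theta} implies, for every $U$,
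\begin{equation}
\Ad_{U}^{T}S\,\Ad_{U}-S\leq(T_{\epsilon}+2\epsilon\omega)\,\id .
\end{equation}
Averaging over $U$ bounds $\bar S-\lambda_{\min}(S)$ by $T_{\epsilon}+2\epsilon\omega$. Conjugating by $\Ad_{U}$ before averaging gives the same bound for $\lambda_{\max}(S)-\bar S$. Adding the two shows $\omega\leq2T_{\epsilon}/(1-4\epsilon)$. It follows that $\bar S-\lambda_{\min}(S)\leq T_{\epsilon}/(1-4\epsilon)$, which proves the lower bound in \eref{eq:main}.

\subsection{An upper bound for the time required by all gates}
From now on we assume $\Theta<\infty$. The idea is to weight each gate exponentially by the time it needs. After smoothing, the Fisher information matrix of this weight turns out to be a multiple of a clock. Thus $\Theta$ bounds the Fisher information, and with it the extent to which the weight can concentrate on fast gates.

\subsubsection{Geometric tools:}
for $A\in\mathfrak h_{0}$ write $D_{A}w(U)=\frac{d}{dt}w(e^{-itA}U)|_{t=0}$. We give $\SU(d)$ the bi-invariant metric in which $e^{-itA}U$ is a geodesic of speed $\Vert A\Vert$. Its distance satisfies $\Vert U-V\Vert\leq\dist(U,V)\leq\pi\sqrt d$. Its sectional curvature is nonnegative, and its Ricci tensor is $d/2$ times the metric.

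For a probability density $w$, define the entropy, the Fisher matrix on $\mathfrak h_0$, and the Fisher information by
\begin{equation}
\fl\Ent(w)=\int w\log w,\qquad\langle A,F(w)A\rangle=\int\frac{(D_{A}w)^{2}}{w},\qquad I(w)=\tr F(w).
\end{equation}
Since $x^{2}/y$ is jointly convex, $F$ is convex in the matrix order. For a continuous density $w$, let $w_{s}$ solve the heat equation $\partial_{s}w_{s}=\Delta w_{s}$ with $w_0=w$. For $s>0$ it is smooth and positive. The heat flow is an average of translations and commutes with translations. We use the following standard results.
\begin{itemize}
\item[(a)] The de Bruijn identity: $\frac{d}{ds}\Ent(w_{s})=-I(w_{s})$ \cite{BGL}.
\item[(b)] The Bakry--\'Emery logarithmic Sobolev inequality, which for Ricci curvature $d/2$ reads $\Ent(w)\leq I(w)/d$ \cite{BGL}.
\item[(c)] The Bishop--Gromov inequality: a ball of radius $r\leq\pi\sqrt d$ has measure at least $(r/(\pi\sqrt d))^{n}$.
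\item[(d)] Hamilton's matrix Harnack inequality \cite{Hamilton}. On a compact manifold with parallel Ricci tensor and nonnegative sectional curvature, a positive solution of the heat equation satisfies $\mathrm{Hess}\log w_{s}\geq-1/(2s)$. Here this means $D_{A}^{2}\log w_{s}\geq-\Vert A\Vert^{2}/(2s)$.
\end{itemize}
In \ref{app:fisher} we deduce from (d) that, for every continuous density and every $A$ with $\Vert A\Vert=1$,
\begin{equation}
\label{eq:harnack}
\langle A,F(w_{s})A\rangle\leq\frac1{2s},\qquad\langle A,F(w_{s})A\rangle\leq\frac1{\sqrt s}\int|D_{A}w_{s}|.
\end{equation}

\subsubsection{A weight on the set of gates:}
fix $0<\epsilon\leq1/8$ and put
\begin{equation}
\ell=\log(d/\epsilon),\qquad x_{*}=120\,n\ell^{2},\qquad R=x_{*}/\epsilon.
\end{equation}
We regularize the gate time by charging for errors,
\begin{equation}
\varphi(U)=\inf_{V}\left\{T(V)+R\Theta\,\dist(U,V)\right\}.
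\end{equation}
This function is finite, nonnegative and $R\Theta$-Lipschitz, and $\varphi(\mathds{1})=0$. Bi-invariance of the distance gives $\varphi(UV)\leq\varphi(U)+\varphi(V)$. We shall prove that
\begin{equation}
\label{eq:goal}
\Phi\equiv\max\varphi<x_{*}\Theta .
\end{equation}
Then for every $U$ there is a $V$ with $T(V)<x_{*}\Theta$ and $\dist(U,V)<\epsilon$, which gives the upper bound in \eref{eq:main}.

For $0<\kappa\leq1/\Theta$ consider the density $w=e^{-\kappa\varphi}/Z(\kappa)$, where $Z(\kappa)=\int e^{-\kappa\varphi}$. For admissible $H$ and $t\geq0$ we have $\varphi(e^{-itH})\leq t$, and therefore
\begin{equation}
\label{eq:onesided}
w(e^{-itH}U)\geq e^{-\kappa t}w(U).
\end{equation}
Only forward evolution enters here, so the drift never has to be reversed.

\subsubsection{The Fisher matrix as a clock:}
by \eref{eq:onesided}, for each $t>0$ we can write
\begin{equation}
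w(e^{-itH}\,\cdot\,)=e^{-\kappa t}w+(1-e^{-\kappa t})\tilde w,
\end{equation}
where $\tilde w$ is again a continuous probability density. Apply the heat flow to both sides and abbreviate $F=F(w_{s})$. Since $Ve^{-itA}U=e^{-it\Ad_{V}A}VU$, the Fisher matrix of $w_{s}(V\,\cdot\,)$ is $\Ad_{V}^{T}F\Ad_{V}$. Convexity and the first inequality in \eref{eq:harnack} give
\begin{equation}
\fl e^{-tL_{H}}Fe^{tL_{H}}\leq e^{-\kappa t}F+(1-e^{-\kappa t})F(\tilde w_{s})\leq F+\frac{\kappa t}{2s}\,\id .
\end{equation}
Letting $t\to0$ we find $[F,L_{H}]\leq\frac{\kappa}{2s}\id$. Thus $2sF/\kappa$ is a clock, and the definition \eref{eq:Theta} yields
\begin{equation}
\label{eq:key}
\frac{I(w_{s})}{n}\leq\langle K,FK\rangle+\frac{\kappa\Theta}{2s}.
\end{equation}

It remains to bound $F$ in the single direction $K$. The heat flow preserves \eref{eq:onesided}, so $D_{H}w_{s}\geq-\kappa w_{s}$. Because $\int D_{H}w_{s}=0$, this implies $\int|D_{H}w_{s}|\leq2\kappa$ for every admissible $H$, including $H_{0}$. Taking half the difference of $H_{0}\pm fH_{c}$, we also get $f\int|D_{H_{c}}w_{s}|\leq2\kappa$ for every finite $f\in(0,\fm]$. For either choice of $K$ it follows that $\int|D_{K}w_{s}|\leq2\kappa/h$, which is at most $6\kappa\Theta$ by \eref{eq:floor}. The second inequality in \eref{eq:harnack} now turns \eref{eq:key} into
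\begin{equation}
\label{eq:fisher}
I(w_{s})\leq n\kappa\Theta\left(\frac1{2s}+\frac6{\sqrt s}\right).
\end{equation}

For very small $s$ we use instead $I(w_{s})\leq(\kappa R\Theta)^{2}$. This holds because $\log w$ is $\kappa R\Theta$-Lipschitz, a property preserved by averaging translates of $w$. By (a) and (b),
\begin{equation}
\Ent(w)\leq\int_{0}^{1/d}I(w_{s})\,ds+\frac{I(w_{1/d})}{d}.
\end{equation}
The range $s\leq n/R^{2}$, which lies below $1/d$, contributes at most $n\kappa^{2}\Theta^{2}\leq n\kappa\Theta$. Using \eref{eq:fisher} for the rest, we obtain
\begin{equation}
\label{eq:entropy}
\fl\Ent(w)\leq n\kappa\Theta\left(\frac32+\frac{18}{\sqrt d}+\frac12\log\frac{R^{2}}{nd}\right)\leq a\kappa,\qquad a\equiv n\Theta(14+\log R).
\end{equation}

\subsubsection{From entropy to time:}
we finish with a variant of Herbst's argument \cite{BGL}. If $\Phi\leq2\Theta$, then \eref{eq:goal} already holds, so assume $\Phi>2\Theta$. The function $m(\kappa)=-\kappa^{-1}\log Z(\kappa)$ satisfies $m'(\kappa)=-\Ent(w)/\kappa^{2}$. Hence \eref{eq:entropy} gives
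\begin{equation}
\label{eq:herbst}
m(2/\Phi)\leq m(1/\Theta)+a\log\frac{\Phi}{2\Theta}.
\end{equation}

We first bound the left-hand side. Averaging $\varphi(U)\leq\varphi(UV^{\dagger})+\varphi(V)$ over $V$ shows $\int\varphi\geq\Phi/2$. Since $0\leq\varphi\leq\Phi$, Hoeffding's lemma gives $m(\kappa)\geq\int\varphi-\kappa\Phi^{2}/8$. Therefore $m(2/\Phi)\geq\Phi/4$.

For the right-hand side, note that $\varphi\leq n\Theta$ on the ball of radius $n/R$ around $\mathds{1}$. By (c),
\begin{equation}
m(1/\Theta)\leq n\Theta\left(1+\log\frac{\pi\sqrt d\,R}{n}\right)\leq a .
\end{equation}
With $x=\Phi/\Theta$, inequality \eref{eq:herbst} thus becomes
\begin{equation}
\label{eq:x}
\frac{x}{1+\log(x/2)}\leq4n(14+\log R).
\end{equation}

The left-hand side of \eref{eq:x} increases for $x\geq2$, so it suffices to check that $x_{*}$ violates \eref{eq:x}. We have $\epsilon\leq1/8$, $\ell\geq\log16$, $\log n\leq2\ell-2\log(1/\epsilon)$ and $2\log\ell\leq0.74\,\ell$. These give
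\begin{eqnarray}
14+\log R\leq16.72+2.74\,\ell\leq9\,\ell,\nonumber\\
1+\log(x_{*}/2)\leq0.94+2.74\,\ell\leq3.1\,\ell .
\end{eqnarray}
Since $4\cdot9\cdot3.1<120$, we conclude that $x<x_{*}$. This proves \eref{eq:goal} and completes the derivation of \eref{eq:main}.

\subsubsection{Exact implementation:}
the bound \eref{eq:main} diverges as $\epsilon\to0$, but an inverse polynomial accuracy is enough to remove the error altogether. We use $n$ approximate gates to rotate $H_{0}$ into a well conditioned basis of $\mathfrak h_{0}$. Short waiting times between these gates then sweep out a full ball in $\SU(d)$, and one more approximate gate moves this ball onto the target. The details are given in \ref{app:exact} and prove the upper bound in \eref{eq:exact}. Together with \cite{JS}, this shows that $\Theta$ is finite precisely for controllable systems.

\section{Discussion}
We now examine how much room is left in \eref{eq:main}, and what the bounds imply for the interplay of drift and control.

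\subsection{Tightness}
Both ends of \eref{eq:main} are essentially attained, as we verify in \ref{app:examples}. For the upper end, take $N$ qubits with Pauli matrices $X_j,Y_j,Z_j$, so that $d=2^{N}$, and let
\begin{equation}
\label{eq:chain}
\fl H_{0}=\frac12\sum_{j=1}^{N}(N+j)Z_{j},\qquad H_{c}=\sum_{j=1}^{N}X_{j}+\sum_{j=1}^{N-1}X_{j}X_{j+1},\qquad\fm=1 .
\end{equation}
Here $\Theta$ is bounded by a polynomial in $N$, while $T_{1/8}\geq d^{2-o(1)}$. The exponent $2$ therefore cannot be lowered. For the lower end, every dimension contains a system with one weak link for which $T_{\epsilon}\leq5\Theta$ for all $\epsilon>0$.

Arenz \etal \cite{ARBR} also asked whether tolerating an error can change minimum times radically. For the worst case over gates, \eref{eq:main} and \eref{eq:exact} give
\begin{equation}
T_{1/8}\leq T_{c}\leq240\,d^{4}\log^{2}(32d^{11})\,T_{1/8}.
\end{equation}
The gain is thus limited by the dimension alone, however weak the couplings are.

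\subsection{Intrinsic and extrinsic limits do not add}
In \cite{ARBR} the two terms of \eref{eq:old} are called the intrinsic and the extrinsic limit, and tighter bounds are expected to keep this two-term form. Consider any bound
\begin{equation}
\label{eq:twoterm}
T(U_{g})\geq\alpha+\beta/\fm
\end{equation}
that holds for all $\fm$. The coefficients $\alpha,\beta\geq0$ may depend arbitrarily on $H_{0}$, $H_{c}$ and $U_{g}$, but not on $\fm$. Write $E_{j}=\ket j\bra j$ and $X_{jk}=\ket j\bra k+\ket k\bra j$, and take the three-level system
\begin{equation}
\label{eq:qutrit}
H_{0}=E_{3}+\eta^{2}X_{12},\qquad H_{c}=E_{1}+X_{23}+\eta X_{13},
\end{equation}
with $\eta\to0$. In \ref{app:examples} we use \eref{eq:exact} to show that $T_{c}=O(\eta^{-1})$ at $\fm=1$ and $T_{c}=O(\eta^{-2})$ at $\fm=\eta^{2}$. This forces $\alpha=O(\eta^{-1})$ and $\beta=O(1)$. At $\fm=\eta$, the right-hand side of \eref{eq:twoterm} is then $O(\eta^{-1})$.

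At the same amplitude, \eref{eq:linear} with $P=E_{1}$ shows that exchanging levels $1$ and $2$ takes at least $\eta^{-2}/\sqrt2$. Every bound of the form \eref{eq:twoterm} therefore misses the true time by a factor of order $1/\eta$. A uniformly tight two-term formula would need coefficients that themselves depend on $\fm$.

\subsection{Other control constraints}
The bounds \eref{eq:main} and \eref{eq:exact} hold with the same constants for any compact set of admissible traceless Hamiltonians with a nonzero element. This covers any number of bounded fields. Let $H_{*}$ be an admissible Hamiltonian of largest norm, and put $g=h=\Vert H_{*}\Vert$ and $K=H_{*}/h$. Then \eref{eq:floor} and $\int|D_{K}w_{s}|\leq2\kappa/h$ remain true, and $H_{*}$ replaces $H_{0}$ in \ref{app:exact}. No other step uses the form \eref{eq:H}.

This has a geometric consequence. Let the admissible set be the unit ball of a right-invariant Riemannian metric on $\SU(d)$, so that $T_{c}$ is its diameter. For a clock $S$, the function $u(U)=\bar S-\langle\Ad_{U}K,S\Ad_{U}K\rangle$ has mean zero and is $1$-Lipschitz in this metric. It lies in a space of dimension at most $n^{2}$ that is invariant under left translations, so $u(\mathds{1})^{2}\leq n^{2}\int u^{2}$. The first nonzero Laplace eigenvalue therefore obeys $\lambda_{1}\leq n^{2}/\Theta^{2}$, and \eref{eq:exact} gives
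\begin{equation}
\sqrt{\lambda_{1}}\ \mathrm{diam}\leq120\,d^{6}\log^{2}(32d^{11}).
\end{equation}
Inversion transfers this to left-invariant metrics. It is the $\SU(d)$ case of the eigenvalue bound conjectured for compact connected Lie groups by Eldredge, Gordina and Saloff-Coste, who proved it for $\SU(2)$ \cite{EGS,Lauret}.

\section{Conclusions and Outlook}
We have shown that one semidefinite program determines the time needed to implement all gates, up to a polynomial in the dimension. The result holds for every drift, control Hamiltonian and field amplitude, and for approximate gates the polynomial has the optimal degree.

Several questions remain open. For exact gates we only know that the optimal exponent lies between $2$ and $4$. The converse concerns the slowest gate, and we do not claim that $\theta(U_{g})$ is accurate for each individual target. The upper bounds show that fast pulses exist without constructing them, and they place no restriction on bandwidth. Finally, the constants are not optimized, and the program \eref{eq:Theta} grows exponentially with the number of qubits. For large systems it has to be estimated analytically, as we did for \eref{eq:chain}.

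\appendix
\section{Derivation of the inequalities \eref{eq:harnack}}
\label{app:fisher}
Let $\Vert A\Vert=1$ and $v=D_{A}\log w_{s}$, so that $D_{A}v\geq-1/(2s)$ by (d). The integral of $D_{A}u$ vanishes for every $C^{1}$ function $u$. The choice $u=w_{s}v$ gives
\begin{equation}
\int w_{s}v^{2}=-\int w_{s}D_{A}v\leq\frac1{2s},
\end{equation}
which is the first inequality. The choice $u=w_{s}v|v|$ gives
\begin{equation}
\int w_{s}|v|^{3}=-2\int w_{s}|v|D_{A}v\leq\frac1s\int w_{s}|v| .
\end{equation}
The second inequality now follows from the Cauchy--Schwarz inequality in the form $(\int w_{s}v^{2})^{2}\leq\int w_{s}|v|\,\int w_{s}|v|^{3}$.

\section{Derivation of the upper bound in \eref{eq:exact}}
\label{app:exact}
Put $\rho=1/(32d^{10})$, $\delta=1/(8d^{7})$ and $T'=120\,n\log^{2}(d/\rho)\,\Theta$. By \eref{eq:goal}, every gate lies within $\rho$ of a gate $V$ with $T(V)<T'$.

\emph{A well conditioned basis.} Let $A=H_{0}/\Vert H_{0}\Vert$. By \eref{eq:schur}, every $Y\in\mathfrak h_{0}$ satisfies
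\begin{equation}
\label{eq:frame}
\fl Y=n\int\langle W^{\dagger}AW,Y\rangle\,W^{\dagger}AW\,dW,\qquad\int\langle W^{\dagger}AW,Y\rangle^{2}\,dW=\frac{\Vert Y\Vert^{2}}n .
\end{equation}
In particular, the conjugates of $A$ span $\mathfrak h_{0}$. Choose conjugates $B_{k}=W_{k}^{\dagger}AW_{k}$, $k=1,\dots,n$, that maximize $|\det(B_{1},\dots,B_{n})|$. By Cramer's rule, every conjugate of $A$ has coordinates of modulus at most $1$ in this basis. By \eref{eq:frame}, the coordinates of $Y$ then have modulus at most $\sqrt n\Vert Y\Vert$. The map $Jt=\sum_{k}t_{k}B_{k}$ therefore obeys $\Vert J^{-1}Y\Vert_{1}\leq d^{3}\Vert Y\Vert$, where $\Vert t\Vert_1=\sum_k|t_k|$.

\emph{A family of pulses.} Choose $V_{1},\dots,V_{n}$ one after another, each with $T(V_{k})<T'$, so that $W_{k}'=V_{k}\cdots V_{1}$ lies within $\rho$ of $W_{k}$. Then $B_{k}'=W_{k}'^{\dagger}AW_{k}'$ satisfies $\Vert B_{k}'-B_{k}\Vert\leq2\rho$. For $t\in[0,\infty)^{n}$ we have
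\begin{equation}
\label{eq:word}
\fl e^{-it_{n}A}V_{n}\cdots e^{-it_{1}A}V_{1}=W_{n}'\Psi(t),\qquad\Psi(t)=e^{-it_{n}B_{n}'}\cdots e^{-it_{1}B_{1}'}.
\end{equation}
By \eref{eq:floor}, this gate takes time at most $nT'+3\Theta\Vert t\Vert_{1}$.

Let $t^{*}=(\delta,\dots,\delta)$ and $Q=\{t:\Vert t-t^{*}\Vert_{1}\leq\delta\}\subset[0,\infty)^{n}$. On $Q$ we have $z\equiv\Vert t\Vert_{1}\leq d^{2}\delta\leq1/256$. Expanding the exponentials gives $\Vert\Psi-\mathds{1}\Vert\leq e^{z}-1$ and $\Vert\Psi-\mathds{1}+i\sum_{k}t_{k}B_{k}'\Vert\leq e^{z}-1-z$. The series of the logarithm then shows that $Y(t)=i\log\Psi(t)$ satisfies
\begin{equation}
\Vert Y(t)-Jt\Vert\leq2z^{2}+2\rho z\leq\frac{\delta}{2d^{3}} .
\end{equation}
The matrix $Y(t)$ is Hermitian. Its trace lies in $2\pi\mathbb Z$ and has modulus less than $1$, so $Y(t)\in\mathfrak h_{0}$.

\emph{The family covers a ball.} Let $U\in\SU(d)$ lie within $\rho$ of $e^{-iJt^{*}}$. The logarithm is $2$-Lipschitz within distance $1/2$ of $\mathds{1}$. So $Y=i\log U$ satisfies $\Vert Y-Jt^{*}\Vert\leq2\rho=\delta/(2d^{3})$, and it is traceless for the same reason as $Y(t)$. The continuous map
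\begin{equation}
t\mapsto t^{*}+J^{-1}(Y-Jt^{*})-J^{-1}(Y(t)-Jt)
\end{equation}
sends $Q$ into itself. By Brouwer's theorem it has a fixed point, at which $Y(t)=Y$ and hence $\Psi(t)=U$. Thus \eref{eq:word} produces every gate within $\rho$ of $U_{0}=W_{n}'e^{-iJt^{*}}$ in time at most $nT'+\Theta$.

\emph{Reaching the target.} Given $U_{g}$, choose $V$ within $\rho$ of $U_{0}^{\dagger}U_{g}$ with $T(V)<T'$. Then $U_{g}V^{\dagger}$ lies within $\rho$ of $U_{0}$, and
\begin{equation}
T(U_{g})\leq d^{2}T'+\Theta\leq120\,d^{4}\log^{2}(32d^{11})\,\Theta .
\end{equation}

\section{Derivation of the estimates for the examples}
\label{app:examples}
Let $S$ be a clock on $\mathfrak h_{0}$, shifted so that $\bar S=0$. Any bound on $\Vert S\Vert_{\infty}$ that holds for all such $S$ also bounds $\Theta$. For Hermitian $A$ and unitary $U$ define
\begin{equation}
p(A)=\Vert[S,L_{A}]\Vert_{\infty},\qquad q(U)=\Vert\Ad_{U}^{T}S\,\Ad_{U}-S\Vert_{\infty}.
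\end{equation}
Then $p$ is a seminorm. The triangle inequality, the Jacobi identity and $\Vert L_{A}\Vert_{\infty}\leq2\Vert A\Vert_{\infty}$ give
\begin{eqnarray}
q(UV)\leq q(U)+q(V),\qquad q(e^{-itA})\leq|t|\,p(A),\nonumber\\
p(A)\leq4\Vert A\Vert_{\infty}\Vert S\Vert_{\infty},\qquad p(UAU^{\dagger})\leq p(A)+4\Vert A\Vert_{\infty}q(U),\label{eq:rules}\\
p(i[A,B])\leq4\Vert A\Vert_{\infty}p(B)+4\Vert B\Vert_{\infty}p(A).\nonumber
\end{eqnarray}

\emph{The chain \eref{eq:chain}: upper bound on $\Theta$.} For a unit vector $A\in\mathfrak h_0$, the function
\begin{equation}
t\mapsto1-\langle e^{tL_{H_{0}}}A,[S,L_{H_{0}}]e^{tL_{H_{0}}}A\rangle
\end{equation}
is a nonnegative trigonometric polynomial of degree at most $4N^{2}$. Its mean is $1$, because the second term is the derivative of a periodic function. Its Fourier coefficients thus have modulus at most $1$, so it is bounded by $8N^{2}+1$. Hence $p(H_{0})=O(N^{2})$, and \eref{eq:clock} at $f=\pm1$ gives $p(H_{c})=O(N^{2})$.

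By \eref{eq:rules}, $p(e^{-itH_{0}}H_{c}e^{itH_{0}})$ is polynomially bounded in $N$ for $0\leq t\leq2\pi$. The same then holds for each Fourier coefficient of $e^{-itH_{0}}H_{c}e^{itH_{0}}$. The frequencies that occur are $1$, $N+j$ and $2N+2j+1$, and they are all distinct. The cosine and sine coefficients at $N+j$ are $X_{j}$ and $Y_{j}$. The cosine coefficient at $2N+2j+1$ is $(X_{j}X_{j+1}-Y_{j}Y_{j+1})/2$.

On each neighbouring pair these operators generate $\mathfrak{su}(4)$. Up to a phase, each Hadamard, phase and nearest-neighbour CNOT gate is therefore a fixed finite product of their exponentials, independent of $N$. Every Clifford gate is a product of polynomially many of these gates \cite{AG}, so $q$ is polynomially bounded on the Clifford group. This group is a unitary $2$-design \cite{Dankert} and may replace the Haar measure in \eref{eq:schur}. Consequently $\Vert S\Vert_{\infty}$, and with it $\Theta$, is polynomially bounded in $N$.

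\emph{The chain \eref{eq:chain}: lower bound on $T_{1/8}$.} We count pulses, in the spirit of \cite{Poulin}. Let $d\geq16$, $b=\Vert H_{0}\Vert_{\infty}+\Vert H_{c}\Vert_{\infty}=O(N^{2})$ and $M=\lfloor bT_{1/8}\rfloor+1$. If $M>d^{2}$ there is nothing to prove, so assume $M\leq d^{2}$. Let $k$ be minimal with $k!\geq d^{4}$. Then $k=O(\log d/\log\log d)$ and $2^{k}=d^{o(1)}$.

Cut any pulse of duration at most $M/b$ into $M$ equal pieces. Truncating the Dyson series of one piece at order $k$ causes an error of at most $1/k!\leq d^{-4}$ in operator norm. The truncated series combines fewer than $2^{k+1}$ words in $-iH_{0}/b$ and $-iH_{c}/b$, with coefficients in $[-1,1]$. Divide $[-1,1]$ into $2^{k+2}d^{4}$ equal intervals. If all corresponding coefficients of two pulses lie in the same intervals, their propagators differ by at most $3Md^{-4}$ in operator norm. In Frobenius norm they then differ by at most $3d^{-3/2}\leq1/8$.

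Since $M/b>T_{1/8}$, the group is covered by $(2^{k+2}d^{4})^{2^{k+1}M}$ Frobenius balls of radius $1/4$ with centres in $\SU(d)$. On the ball around $\mathds{1}$ we have $\mathrm{Re}\tr U\geq d-1$. The function $\mathrm{Re}\tr U$ has mean zero and is $\sqrt d$-Lipschitz. The Gaussian concentration implied by (b) \cite{BGL} therefore bounds the measure of each ball by $e^{-(d-1)^{2}/4}$. It follows that
\begin{equation}
2^{k+1}M\log(2^{k+2}d^{4})\geq(d-1)^{2}/4,
\end{equation}
and hence $T_{1/8}\geq(M-1)/b\geq d^{2-o(1)}$.

\emph{A system with one weak link.} Let $\fm=\infty$ and $H_{0}=\Lambda\sum_{j=1}^{d-2}X_{j,j+1}+X_{d-1,d}$. Let $G$ be the normalized traceless part of $E_{d}$. Choose a traceless diagonal $H_{c}$ close to $G$, with rationally independent first $d-1$ entries. Every admissible $H$ has $\Vert[H,G]\Vert\leq2$, so $A\mapsto-\langle G,A\rangle G/2$ is a clock. This gives $\Theta\geq(\langle G,K\rangle^{2}-1/n)/2\geq0.33$ for $H_c$ close enough to $G$.

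Every diagonal gate can be approximated arbitrarily well in arbitrarily short time. Averaging $H_{0}$ over suitable diagonal conjugations leaves any one chosen link. By the Trotter formula, evolution under that link can be approximated at its full strength. Gates that preserve $E_{d}$ can therefore be approximated in time $O(d^{2}/\Lambda)$. Every gate has the form $Ve^{-i\vartheta X_{d-1,d}}V'$, where $V$ and $V'$ preserve $E_{d}$ and $0\leq\vartheta\leq\pi/2$. For large $\Lambda$ we obtain $T_{\epsilon}\leq1.6\leq5\Theta$ for all $\epsilon>0$.

\emph{The three-level system \eref{eq:qutrit}.} For admissible $H$, the map $[S,L_{H}]$ is traceless and at most $\id$ on an eight-dimensional space. Hence $p(H_{0})\leq7$ and $p(H_{c})\leq7/\fm$. All implied constants below are independent of $\eta$ and $S$.

First let $\fm=1$ and put $\mu=1+\eta^{2}\Vert S\Vert_{\infty}$, so that $p(E_{3})=O(\mu)$. We have
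\begin{equation}
\fl[E_{3},[E_{3},H_{c}]]=X_{23}+\eta X_{13},\qquad[E_{1},[E_{1},H_{c}]]=\eta X_{13}.
\end{equation}
By \eref{eq:rules}, the first identity gives $p(E_{1})=O(\mu)$. The second then gives $p(X_{13})=O(\mu/\eta)$ and $p(X_{23})=O(\mu)$. The traceless parts of $E_{1},E_{3},X_{13},X_{23}$ generate $\mathfrak{su}(3)$. By Schur's lemma, the sum of their $p$-values is a norm on traceless symmetric maps $S$, and this norm does not depend on $\eta$. Thus $\Vert S\Vert_{\infty}=O(\eta^{-1}+\eta\Vert S\Vert_{\infty})$, and $\Theta=O(\eta^{-1})$ for small $\eta$.

Now let $\fm=\eta^{2}$ and put $\mu=\eta^{-2}+\eta\Vert S\Vert_{\infty}$, so that $p(E_{1}+X_{23})=O(\mu)$. Up to a phase, every $V=e^{-i(\xi E_{3}+\zeta X_{12})}$ with real $\xi,\zeta$ lies within $O(\eta^{2})$ of $e^{-itH_{0}}$ for some $t=O(\eta^{-2})$. Hence $q(V)=O(\mu)$. The traceless parts of $E_{3}$, $X_{12}$ and $E_{1}+X_{23}$ generate $\mathfrak{su}(3)$, so $p(E_{1}+X_{23})+\max_{V}q(V)$ is again a norm of $S$ that does not depend on $\eta$. Thus $\Vert S\Vert_{\infty}=O(\eta^{-2}+\eta\Vert S\Vert_{\infty})$, and $\Theta=O(\eta^{-2})$.

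In both cases \eref{eq:exact} transfers the estimate from $\Theta$ to $T_{c}$.

\end{document}
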